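\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Learn}{\mathsf{Learn}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\List}{\mathsf{List}}
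\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\id}{\mathit{id}}
\newcommand{\key}{\operatorname{key}}

\title{One-Way Functions and Public-Key Encryption Do Not Separate\\ Private from Non-Private Learning in a Black-Box Way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under strong cryptographic assumptions, some concept classes can be PAC learned in polynomial time but cannot be learned in polynomial time with differential privacy (Bun and Zhandry, 2016). It has remained open whether one-way functions, or even public-key encryption, suffice for such a separation. In this paper, we show that they do not suffice for any fully black-box construction. The same holds for collision-resistant hashing, trapdoor permutations, oblivious transfer and identity-based encryption. The proof is a general privatization theorem. If a PAC learner is correct for every implementation of one of these primitives, then its class can also be learned with \emph{pure} differential privacy, using polynomially many examples, polynomially many calls to the primitive, and polynomial space. The number of examples and calls is polynomial even though the private learner chooses among exponentially many hypotheses that each call the primitive.
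\end{abstract}

\section{Introduction}

Classifiers are routinely trained on medical, financial and behavioral records, and a published classifier can reveal the records behind it. \emph{Differential privacy} (DP)~\cite{DMNS06} prevents this by requiring that no single training example have much influence on the distribution of the output. \emph{PAC learning}~\cite{Val84} provides a clean model in which to ask what this protection costs. Kasiviswanathan et al.~\cite{KLNRS11} showed that the statistical cost is at most polynomial for concepts with short descriptions: a finite class $\cC$ can be learned privately from $O(\log|\cC|)$ examples. Their algorithm scores every concept in the class, and they asked whether every class that is learnable in polynomial time is also \emph{privately} learnable in polynomial time.

Bun and Zhandry~\cite{BZ16} gave a negative answer under a strong cryptographic assumption. Some complexity assumption is necessary, but it is not known which. If one-way functions sufficed, a computational price for privacy would be as certain as cryptography itself. This paper shows that black-box constructions cannot establish such a price from one-way functions, or from the classical public-key primitives.

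{\bfseries Existing Separations. }The class of~\cite{BZ16} consists of thresholds on encrypted numbers, and it requires order-revealing encryption with strongly correct comparison. Bun, Cohen and Desai~\cite{BCD24} strengthened the separation to a class that is efficiently learnable online, under assumptions comparable to indistinguishability obfuscation. By contrast, several neighboring separations need only one-way functions. These include PAC versus online learning~\cite{Blum94}, private versus online learning~\cite{Bun20}, and non-private versus private learning when the learner must output a canonical representation of a concept (a result of Nissim, presented in~\cite{BZ16}). One might therefore expect one-way functions to suffice for unrestricted learners as well.

{\bfseries Existing Black-Box Barriers. }Zhandry and Zhang~\cite{ZZ18} showed that ideal order-revealing encryption cannot be built from random oracles or generic groups. That primitive is only a sufficient condition for the separation, so their result says nothing about other concept classes. Tang and Zhang~\cite{TZ17} built a private query-release algorithm that makes few calls to a random oracle, and deduced a barrier for traitor tracing. They assume that user keys, which form the dataset, are generated without calling the oracle. In learning, both the examples and their labels depend on the oracle.

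{\bfseries Our Model. }We use the standard notion of a fully black-box construction~\cite{IR89,RTV04}. The primitive is an oracle $O$. The concepts, the non-private learner and its hypotheses are polynomial-time algorithms that may query $O$. The learner must be correct for every implementation $O$ of the primitive, and a reduction must turn any private learner into an attack on $O$. The distribution of examples is arbitrary and may depend on $O$ in any way. To rule out such a construction, it suffices to give a private learner that makes polynomially many queries to $O$ and otherwise uses only computation that does not help to attack $O$.

{\bfseries The generic private learner does not apply in this model. }Scoring every concept, as in~\cite{KLNRS11}, takes exponentially many queries to $O$. This cannot be avoided for general classes, since that algorithm also learns pseudorandom functions. A query-efficient private learner must therefore make use of the non-private one. However, the hypotheses of the non-private learner may contain training examples verbatim, and so may the queries they make. We cannot publish those hypotheses, and we cannot afford to run all the other candidates.

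{\bfseries Our Contribution. }We identify a property of oracles, which we call \emph{locality}, under which every black-box learner can be made private. We then verify it for secure implementations of the standard primitives.

\begin{theorem}[Informal Theorem]\label{thm:informal}
Let $\mathcal P$ be one-way functions, collision-resistant hashing, trapdoor permutations, or identity-based encryption.
\begin{enumerate}
\item There is a secure implementation $O$ of $\mathcal P$ with the following property. If a class has a polynomial-time PAC learner that is correct for all implementations of $\mathcal P$, then relative to $O$ and $\PSPACE$ it has a polynomial-time $\eps$-DP learner.
\item Consequently, there is no fully black-box construction from $\mathcal P$ of a class that is efficiently learnable but not efficiently privately learnable.
\end{enumerate}
\end{theorem}

The formal statements are Theorems~\ref{thm:private} and~\ref{thm:main}. The second item extends to anything that has a fully black-box construction from these primitives, such as pseudorandom functions, signatures, public-key encryption and oblivious transfer. Since our learner satisfies pure DP, it excludes separations for both pure and approximate DP. We also obtain a relativized world with infinitely-often one-way functions in which \emph{every} efficiently evaluable class that is efficiently learnable is efficiently privately learnable (Corollary~\ref{cor:generic}). To our knowledge, no barrier to the separation itself was previously known for any of these primitives.

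We do not rule out constructions that use the code of the primitive, constructions whose learner is correct only for most implementations, or constructions from algebraic assumptions such as Diffie--Hellman.

\subsection{Technical Overview}

We describe the case where $O$ is an arbitrary function. The label of an example $x$ is determined by the few oracle entries that the target concept reads on $x$. We call these entries the \emph{certificate} of $x$. The learner does not know the target, so it never sees a certificate as such.

{\bfseries Rehearsing the learner on a fake oracle. }Suppose we have a public procedure, a \emph{reader}, that queries some entries $L(x)$ of the oracle for each example $x$. Draw $M$ examples and pool their entries. Run the non-private learner on the uniform distribution over these examples, answering every query outside the pool with zeros. We call this a \emph{rehearsal}. Unless it touches a certificate entry outside the pool, the rehearsal is a legitimate run relative to another oracle, for which all $M$ labels are still correct. The learner is correct for that oracle too. So either rehearsals predict labels well, or they often name a certificate entry that the reader has missed.

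{\bfseries Turning a rehearsal into a program. }Fix everything in a rehearsal except one example $x$. The fixed part is a short string, which we call a \emph{hint}. It defines a program that maps $(x,L(x))$ to a prediction and a list of queries, \emph{without calling the oracle}. A hint made from real data is not private. However, we can now score all possible hints at no query cost, and so we can select hints with the exponential mechanism.

{\bfseries Making progress on hidden certificates. }We would like to select hints whose lists contain new certificate entries, but we cannot recognize such entries. Instead we fit the whole vector $p_x$, where $p_x(q)$ is the probability that a random real hint lists $q$ on input $x$. An average of polynomially many lists approximates $p_x$ in squared error, and this error can be estimated from data up to an additive constant. We extend the reader by all queries on the selected lists. Each query left out has small $p_x(q)$, and a certificate has few entries, so little of its mass is left out. Thus each round in which rehearsals predict badly increases the expected number of certificate entries read. That number is bounded, so some round predicts well.

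{\bfseries Public-key primitives. }The answers of a public-key oracle are correlated, so zeros are no longer legitimate answers. The argument needs only that the oracle can be simulated consistently unless a query falls in a small set determined by the certificate. This holds when each secret fact can be reached by only a few queries. For instance, a value of a trapdoor permutation is reached by one forward query and one inverse query.

\section{Related Work}

Computational lower bounds for DP originate in the connection to traitor tracing found by Dwork et al.~\cite{DNRRV09}. Kowalczyk et al.~\cite{KMUW18} proved from one-way functions that releasing answers to an exponentially large family of counting queries is hard. Their result concerns query release, and it does not give a learnable class that is hard to learn privately. Neel, Roth and Wu~\cite{NRW19} study private learners with an optimization oracle for the concept class. Our learner has no such oracle, since $\PSPACE$ computations cannot query $O$.

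Our proof uses several known ideas. The principle that a failed simulation exposes a new entry of a short hidden certificate comes from decision-tree complexity~\cite{BI87,Tar89}. It underlies many black-box separations, including~\cite{IR89,BKSY11}. Running a PAC learner on the uniform distribution over a sample goes back to Pitt and Valiant~\cite{PV88}. Approximating a mean vector by a short average is Maurey's argument~\cite{Pis81}. Our public-key oracles are variants of the usual ones (e.g.,~\cite{GKMRV00}), and Corollary~\ref{cor:generic} uses generic oracles~\cite{BI87}. The new step is to learn, privately and from unverifiable guesses, one procedure that finds the relevant certificate entries of future examples.

\section{Preliminaries}

An \emph{oracle} maps strings to strings, with answer length bounded by a fixed polynomial in the query length. Malformed queries are always answered by $\bot$. A \emph{transcript} of $O$ is a finite set $\rho$ of pairs $(q,O(q))$, and $\dom\rho$ is its set of queries. Polynomial-time algorithms are clocked, so their time bounds hold whatever inputs and answers they receive. Accuracy and privacy parameters are reciprocals of integers, given in unary.

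\begin{definition}[Differential Privacy~\cite{DMNS06}]
A randomized algorithm $\cA$ is $\eps$-DP if $\Pr[\cA(S)\in E]\le e^{\eps}\Pr[\cA(S')\in E]$ for every event $E$ and all datasets $S,S'$ that differ in one record.
\end{definition}

\begin{definition}[Learning Scheme]\label{def:scheme}
A learning scheme is a triple $(\Con,\Learn,\Eval)$ of polynomial-time oracle algorithms, where $\Con$ and $\Eval$ are deterministic and output a bit. Relative to $O$, it defines the class $\cC^O$ of concepts $c_k^O(x)=\Con^O(k,x)$ for $k,x\in\bits^d$.

The scheme is \emph{correct} on a family $\cO$ of oracles if the following holds for all $O\in\cO$, all $d,k,\alpha,\beta$, and all distributions $\cD$ on $\bits^d$. Given $\poly(d,1/\alpha,1/\beta)$ independent examples $(x,c_k^O(x))$ with $x\sim\cD$, with probability at least $1-\beta$ the algorithm $\Learn^O$ outputs a string $h$ such that
\[\Pr_{x\sim\cD}[\Eval^O(h,x)\ne c_k^O(x)]\le\alpha .\]
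\end{definition}

Giving $k$ and $x$ the same length loses no generality, by padding. All three algorithms may also use a $\PSPACE$ oracle. A \emph{private learner} for $\cC^O$ has the same accuracy guarantee, may use its own polynomial-time evaluation algorithm, and is DP on all datasets, realizable or not.

\begin{theorem}[Private Selection~\cite{MT07,KLNRS11}]\label{thm:select}
Let $\ell(a,z)\in[0,1]$ be a loss defined on candidates $a\in\bits^B$ and records $z$. For $\eps,\gamma,\beta\in(0,1]$, there is an $\eps$-DP algorithm on $O\big((B+\log(2/\beta))/(\eps\gamma^2)\big)$ records with the following guarantee. If the records are i.i.d., then with probability at least $1-\beta$ its output $\hat a$ satisfies $\E_z\ell(\hat a,z)\le\min_a\E_z\ell(a,z)+\gamma$.
\end{theorem}

\begin{remark}
This is the exponential mechanism together with Hoeffding's inequality. If $\ell$ is computable in polynomial space, the mechanism runs in polynomial time with a $\PSPACE$ oracle. Indeed, its cumulative probabilities can be computed to exponential precision in polynomial space, and every candidate has probability at least $2^{-\poly}$. Polynomially many random bits therefore sample each candidate with the right probability up to a factor $e^{\pm\eps/4}$. Starting from privacy parameter $\eps/2$ preserves pure $\eps$-DP and changes only the constant in the sample size.
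\end{remark}

\section{Private Learning with Local Oracles}\label{sec:local}

In this section we define locality and prove the privatization theorem. In the definition, $\rho$ is the part of the oracle that we know, and $Z$ is a hidden part that must be respected.

\begin{definition}[Simulator]
A $b$-simulator consists of three polynomial-time algorithms without oracle access.
\begin{enumerate}
\item $\Sim(\rho)$ takes a transcript and then answers a sequence of queries. It may be randomized and keep state.
\item $\Pre(q)$ outputs a set of at most $b$ queries.
\item $\Base(1^U)$ outputs a set of queries.
\end{enumerate}
\end{definition}

The set $\Pre(q)$ lists the real queries one would make to check a simulated answer to $q$. The set $\Base(1^U)$ lists queries that are read in advance.

\begin{definition}[Local Oracle]\label{def:local}
Fix a family $\cO$ and a $b$-simulator. An oracle $O\in\cO$ is \emph{$b$-local} if one can assign to each query $q$ a set $N(q)$ of at most $b$ queries so that the following holds.

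Let $U\ge1$, and let $\rho,Z$ be transcripts of $O$ such that $|Z|\le U$ and $\dom\rho$ consists of $\Base(1^U)$ and at most $U$ other queries. Write $N(Z)=\bigcup_{q\in\dom Z}N(q)$. Say that a run \emph{hits} if it makes a query $q$ for which $\Pre(q)\setminus\dom\rho$ intersects $N(Z)$. Then there is a random oracle $O'\in\cO$, always agreeing with $Z$, such that every computationally unbounded algorithm $\cA$ making at most $U$ queries satisfies
\begin{equation}\label{eq:local}
\Pr[\cA^{\Sim(\rho)}\text{ accepts and does not hit}]\le\Pr[\cA^{O'}\text{ accepts}]+1/U .
\end{equation}
\end{definition}

The sets $N(q)$ and the oracle $O'$ appear only in the analysis. They may depend on $O$ and need not be computable.

\begin{theorem}[Privatization]\label{thm:private}
Let a learning scheme be correct on $\cO$, and fix a $b$-simulator for a constant $b$. There is a learner with oracle access to $O$ and $\PSPACE$ that uses $\poly(d,1/\alpha,1/\eps,\log(1/\beta))$ time and examples, such that
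\begin{enumerate}
\item it is $\eps$-DP for every $O\in\cO$; and
\item for every $b$-local $O\in\cO$, it learns $\cC^O$ to error $\alpha$ with probability at least $1-\beta$, under every distribution.
\end{enumerate}
\end{theorem}

We first show that a good hypothesis exists unless rehearsals often name unread entries related to the certificates (Lemma~\ref{lem:predict}). We then show that fitting the lists of rehearsals uncovers such entries (Lemmas~\ref{lem:fit} and~\ref{lem:progress}). The learner repeats this fitting step.

{\bfseries Parameters. }Let $\eta=\alpha/5$. Let $P$ be the algorithm that runs $\Learn$ with both accuracy parameters equal to $\eta/2$, and then runs $\Eval$ on a test point. Relative to any oracle in $\cO$, it mislabels a fresh test point with probability at most $\eta$. Let $m\ge1$ be its sample size, and let $T\ge1$ bound the number of queries of $P$ and of $\Con$. Set
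\[
s=bT,\quad M=\Big\lceil\frac m\eta\Big\rceil,\quad \mu=\frac{\eta}{2M},\quad J=\Big\lceil\frac{2s}{\mu}\Big\rceil,\quad \xi=\frac{\mu^2}{8s},\quad R=\Big\lceil\frac s\xi\Big\rceil,\quad U=MJRs .
\]
The quantities $s,M,J,R,U,1/\xi$ are polynomial in $d$ and $1/\alpha$. Note that $U\ge MT$ and $1/U\le\eta$.

\subsection{Rehearsals}

A \emph{reader} is a map $L$ that assigns to each $x\in\bits^d$ a transcript $L(x)$ of $O$, consisting of $\Base(1^U)$ and at most $JRs$ other queries.

\begin{definition}[Hints and Rehearsals]
A \emph{hint} $a$ consists of labeled examples $(x_2,y_2),\dots,(x_M,y_M)$, a bit $y_1$, a set $\tau$ of query-answer pairs, indices $i_0,\dots,i_m\in[M]$, and coins for $P$ and $\Sim$.

The \emph{rehearsal} of $a$ on a point $x$ and a transcript $\sigma$ sets $x_1=x$. It runs $P$ on the training set $(x_{i_1},y_{i_1}),\dots,(x_{i_m},y_{i_m})$ and the test point $x_{i_0}$, answering its queries with $\Sim(\sigma\cup\tau)$. We write $\Out(a,x,\sigma)$ for the prediction, and $\List(a,x,\sigma)$ for the union of $\Pre(q)$ over the queries $q$ of $P$. If the hint is malformed or the run fails, the prediction is $0$ and the list is empty.
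\end{definition}

A rehearsal makes no queries to $O$, and its list has at most $s$ elements. We do not require $\tau$ to be a true transcript.

For the analysis, fix a $b$-local oracle $O$, a target $c=c_k^O$ and a distribution $\cD$. Let $Z(x)$ be the transcript of $\Con^O(k,x)$, and let $W(x)=N(Z(x))$. Then $|W(x)|\le s$.

A \emph{random hint for $L$} has $x_2,\dots,x_M$ drawn independently from $\cD$ and labeled by $c$, and has $\tau=L(x_2)\cup\dots\cup L(x_M)$. Its bit $y_1$, its indices and its coins are uniform and independent. For such a hint $a$, define
\[
p_x(q)=\Pr_a[q\in\List(a,x,L(x))],\qquad
\Delta(L)=\E_{x\sim\cD}\sum_{q\in W(x)\setminus\dom L(x)}p_x(q).
\]

\begin{lemma}\label{lem:predict}
For every reader $L$, some hint $a$ in the support of the random hint for $L$ satisfies
\[\Pr_{x\sim\cD}[\Out(a,x,L(x))\ne c(x)]\le3\eta+2M\Delta(L).\]
\end{lemma}

\begin{proof}
Consider the following experiment. Draw $x_1,\dots,x_M$ independently from $\cD$, and set $y_i=c(x_i)$ for all $i$. Let $\rho=\bigcup_iL(x_i)$ and $Z=\bigcup_iZ(x_i)$. Draw independent uniform indices $i_0,\dots,i_m$, and run $P$ on the indexed training set and test point with $\Sim(\rho)$. Let $\mathsf{Err}$ be the event that the prediction differs from $y_{i_0}$.

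Condition on $x_1,\dots,x_M$. The transcripts $\rho$ and $Z$ meet the conditions of Definition~\ref{def:local}, so let $O'$ be the oracle it provides. Since $O'$ agrees with $Z$, we have $c_k^{O'}(x_i)=y_i$ for every $i$. The training and test examples are independent draws from the uniform distribution on the multiset $\{x_1,\dots,x_M\}$, and $O'\in\cO$ is independent of these draws. Hence $P^{O'}$ errs with probability at most $\eta$. Apply \eqref{eq:local} to the algorithm that draws the indices, runs $P$, and accepts on an error. After removing the conditioning, we get
\[\Pr[\mathsf{Err}]\le\eta+1/U+\Pr[\text{the run hits}].\]

If the run hits, then for some $i$ its list intersects $W(x_i)\setminus\dom L(x_i)$. Call this event $H_i$. The experiment is invariant under permutations of $[M]$, so all $H_i$ have the same probability. The experiment is also exactly the rehearsal of a random hint on $(x_1,L(x_1))$, conditioned on the hint's bit $y_1$ being $c(x_1)$. That condition has probability $1/2$, so a union bound over queries gives $\Pr[H_1]\le2\Delta(L)$. Therefore
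\[\Pr[\mathsf{Err}]\le2\eta+2M\Delta(L).\]

By the same invariance, this bound still holds conditioned on $i_0=1$. Now replace $y_1$ by $0$ in the input to $P$. This changes the run only if $1\in\{i_1,\dots,i_m\}$, which has probability at most $m/M\le\eta$. The result is a distribution on hints, independent of $x_1$, whose prediction differs from $c(x_1)$ with probability at most $3\eta+2M\Delta(L)$. Some hint in its support does at least as well.
\end{proof}

\subsection{Improving the Reader}

For a tuple $A=(a_1,\dots,a_R)$ of hints, define a finitely supported vector, indexed by queries, by
\[f_{A,x,\sigma}=\frac1R\sum_{r=1}^R\mathbf 1_{\List(a_r,x,\sigma)} .\]
Given a reader $L$, let $e_L(A)=\E_{x\sim\cD}\|f_{A,x,L(x)}-p_x\|_2^2$. A \emph{record for $L$} is a triple $(x,\sigma,Y)$, where $x\sim\cD$, $\sigma=L(x)$, and $Y=\List(a,x,\sigma)$ for an independent random hint $a$. It can be computed from $M$ labeled examples and $M$ evaluations of $L$. We score tuples by the loss
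\begin{equation}\label{eq:loss}
\ell(A,(x,\sigma,Y))=\frac1{2s}\,\|f_{A,x,\sigma}-\mathbf 1_Y\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:fit}
The loss \eqref{eq:loss} lies in $[0,1]$ whenever $|Y|\le s$. Consider any set of candidate tuples that includes all tuples from the support of the random hint for $L$. If the expected loss of $A$ is within $\xi/(2s)$ of the minimum over this set, then $e_L(A)\le2\xi$.
\end{lemma}

\begin{proof}
Both vectors in \eqref{eq:loss} have entries in $[0,1]$ and $\ell_1$-norm at most $s$. Their squared distance is thus at most $2s$.

Given $x$, the mean of $\mathbf 1_Y$ is $p_x$. Hence
\[2s\cdot\E\,\ell(A,(x,\sigma,Y))=e_L(A)+\E\|\mathbf 1_Y-p_x\|_2^2,\]
and the last term does not depend on $A$. If $A^*$ consists of $R$ independent random hints, then
\[\E_{A^*}\,e_L(A^*)=\frac1R\,\E_x\sum_qp_x(q)(1-p_x(q))\le\frac sR\le\xi .\]
So the minimum of $e_L$ is at most $\xi$, and $e_L(A)$ exceeds it by at most $\xi$.
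\end{proof}

Let $L+A$ be the map that, on input $x$, computes $L(x)$ and then adds the true answers to all queries in the support of $f_{A,x,L(x)}$. This adds at most $Rs$ queries. We measure progress by
\[\Phi(L)=\E_{x\sim\cD}|W(x)\cap\dom L(x)|\in[0,s].\]

\begin{lemma}\label{lem:progress}
For every reader $L$ and tuple $A$, we have $\Delta(L)\le\Phi(L+A)-\Phi(L)+\sqrt{s\cdot e_L(A)}$.
\end{lemma}

\begin{proof}
Fix $x$, write $f=f_{A,x,L(x)}$, and split the queries $q\in W(x)\setminus\dom L(x)$ into two groups. A query with $f(q)>0$ is newly read by $L+A$, and it contributes $p_x(q)\le1$. In expectation over $x$, these queries contribute at most $\Phi(L+A)-\Phi(L)$.

A query with $f(q)=0$ contributes $p_x(q)=|p_x(q)-f(q)|$. There are at most $s$ such queries, so by Cauchy--Schwarz they contribute at most $\sqrt s\,\|p_x-f\|_2$. By Jensen's inequality, the expectation of this quantity is at most $\sqrt{s\cdot e_L(A)}$.
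\end{proof}

\subsection{The Private Learner}

All readers below query only members of $\Base(1^U)$ and members of $\Pre(q)$ for queries $q$ that $P$ can write within its time bound. Their transcripts therefore have polynomial bit length, whichever hints are selected. Fix a polynomial $B$ such that every random hint for every such reader can be encoded in $B$ bits. From now on, hints are arbitrary $B$-bit strings.

{\bfseries Private Learner Algorithm. }Split the dataset into $J+1$ disjoint parts. Every use of Theorem~\ref{thm:select} has privacy parameter $\eps$ and failure probability $\beta/(J+1)$.
\begin{enumerate}
\item Let $L_0(x)$ be the transcript of $O$ on $\Base(1^U)$.
\item For $j=0,\dots,J-1$:
\begin{enumerate}
\item Split the next part into blocks of $M$ examples. From each block and fresh coins, compute one record for $L_j$. The first example supplies $x$, and the others supply the hint.
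\item Select a tuple $A_j\in(\bits^B)^R$ by Theorem~\ref{thm:select}, with loss \eqref{eq:loss} and $\gamma=\xi/(2s)$.
\item Set $L_{j+1}=L_j+A_j$.
\end{enumerate}
\item Turn each example $(x,y)$ of the last part into the record $(x,y,L_0(x),\dots,L_{J-1}(x))$. Select a pair $(j,a)\in\{0,\dots,J-1\}\times\bits^B$ by Theorem~\ref{thm:select}, with loss $\mathbf 1[\Out(a,x,L_j(x))\ne y]$ and $\gamma=\eta$.
\item Output $(A_0,\dots,A_{j-1},a)$. This describes the hypothesis $x\mapsto\Out(a,x,L_j(x))$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
\emph{Efficiency.} Each $L_j$ reads at most $jRs$ queries outside $\Base(1^U)$, so it is a reader. It can be evaluated in polynomial time from $A_0,\dots,A_{j-1}$ with access to $O$. Hence the records and the output hypothesis can be computed in polynomial time. Given the records, neither loss calls $O$, so each selection takes polynomial time with a $\PSPACE$ oracle. The candidates have polynomial length, so polynomially many examples suffice.

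\emph{Privacy.} Fix $O$, the coins used to form records, and two datasets that differ in one example. That example belongs to one part. For any fixed outputs of the earlier selections, it affects at most one record of the selection run on that part. The conditional probability of each outcome of this selection thus changes by a factor of at most $e^\eps$. The conditional distributions of all other selections do not change. So the entire sequence of selections is $\eps$-DP, and the output is a function of this sequence.

\emph{Accuracy.} Each part is independent of the earlier selections. Conditioned on them, its records are i.i.d., so all $J+1$ selections succeed with probability at least $1-\beta$. In that event, Lemma~\ref{lem:fit} gives $e_{L_j}(A_j)\le2\xi$ for all $j$. Summing Lemma~\ref{lem:progress} over the rounds, we obtain
\[\frac1J\sum_{j=0}^{J-1}\Delta(L_j)\le\frac{\Phi(L_J)-\Phi(L_0)}J+\sqrt{2s\xi}\le\frac sJ+\frac\mu2\le\mu .\]
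Some $j<J$ therefore has $\Delta(L_j)\le\mu$. By Lemma~\ref{lem:predict}, some candidate $(j,a)$ in Step~3 has error at most $3\eta+2M\mu=4\eta$. The selected candidate has error at most $5\eta=\alpha$.
\end{proof}

\section{Black-Box Impossibility}\label{sec:bb}

We now apply Theorem~\ref{thm:private} to cryptographic primitives. An \emph{implementation} of a primitive is an oracle that meets its syntax and correctness requirements. We call it \emph{secure} if no uniform polynomial-time adversary with access to the implementation and to $\PSPACE$ breaks it with non-negligible probability.

\begin{definition}[Black-Box Separation]
A fully black-box separation from a primitive $\mathcal P$ consists of a learning scheme that is correct on all implementations of $\mathcal P$, and a polynomial-time reduction. Given oracle access to any implementation $O$ and to any private learner for $\cC^O$ with polynomial sample size (together with its evaluation algorithm), the reduction breaks $O$.
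\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\mathcal P$ be one-way functions, collision-resistant hashing, trapdoor permutations on $\bits^n$, or identity-based encryption. There is a secure implementation $O$ of $\mathcal P$ such that, for every learning scheme that is correct on all implementations of $\mathcal P$, the class $\cC^O$ has a polynomial-time $\eps$-DP learner relative to $O$ and $\PSPACE$. In particular, there is no fully black-box separation from $\mathcal P$.
\end{theorem}

We formalize identity-based encryption in its one-way form (Section~\ref{sec:ibe}). The indistinguishability form has a fully black-box construction from it by hardcore bits~\cite{GL89}. Likewise, trapdoor permutations on $\bits^n$ give public-key encryption and oblivious transfer~\cite{EGL85,GL89}. Fully black-box constructions compose, so there is no fully black-box separation from these primitives either.

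\begin{remark}
It would be equivalent to require correctness only on \emph{secure} implementations. For fixed $d,\alpha,\beta$, the scheme queries only finitely many security parameters. Any implementation can be made secure by replacing it with a secure one at all larger security parameters.
\end{remark}

It remains to exhibit implementations that are both secure and local. We begin with unstructured oracles, and then treat the two public-key primitives. We refer to the security parameter $n$ of a query as its \emph{level}.

\subsection{Warm Up: One-Way Functions and Hashing}

\begin{lemma}\label{lem:function}
Let $\lambda$ be an efficiently computable, polynomially bounded length function, and let $\cO$ consist of all oracles with $|O(q)|=\lambda(|q|)$. There is a $1$-simulator for which every $O\in\cO$ is $1$-local.
\end{lemma}

\begin{proof}
Let $\Base(1^U)=\emptyset$ and $\Pre(q)=N(q)=\{q\}$. The simulator answers from $\rho$ when it can, and with zeros otherwise. Let $O'$ agree with $\rho\cup Z$ and answer all other queries with zeros. Then $O'$ and $\Sim(\rho)$ differ only on $\dom Z\setminus\dom\rho$, and any query in that set is a hit. This proves \eqref{eq:local}.
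\end{proof}

The same simulator gives a single relativized world in which no separation exists, even for learners that are correct only in that world.

\begin{corollary}\label{cor:generic}
There is a length-preserving oracle $O$ such that, relative to $O$ and $\PSPACE$,
\begin{enumerate}
\item every polynomial-time adversary inverts $O$ on a random $n$-bit input with probability below $2^{-n/2}$, for infinitely many $n$; and
\item every polynomial-time evaluable class that is PAC learnable in polynomial time is learnable in polynomial time with pure DP.
\end{enumerate}
\end{corollary}

\begin{proof}
Give the length-preserving oracles the product topology, in which they form a compact metrizable space. Fix an adversary and an integer $n_0$. Consider the oracles for which its success probability is below $2^{-n/2}$ at some $n\ge n_0$. This set is open, since success at each $n$ depends on finitely many entries. It is dense, since a random extension of any finite transcript gives expected success $\poly(n)/2^n$ for large $n$.

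Next fix a learning scheme, and let $K$ be the set of oracles on which it is correct. Correctness for given $d,\alpha,\beta$ depends on finitely many entries. So $K$ is closed, and the complement of its boundary is open and dense.

There are countably many adversaries and schemes. By the Baire category theorem, some $O$ lies in all these dense open sets. It satisfies the first item. If a scheme is correct on $O$, then $O$ is an interior point of $K$. The scheme is then correct on the family of all oracles that agree with $O$ on some finite set $Q$. The proof of Lemma~\ref{lem:function}, with $\Base(1^U)=Q$, shows that $O$ is $1$-local in this family. Theorem~\ref{thm:private} gives the second item.
\end{proof}

\subsection{Trapdoor Permutations}

At level $n$, an implementation consists of a function $g:\bits^n\to\bits^n$ from trapdoors to public keys, and a permutation $\pi_p$ of $\bits^n$ for every $p\in\bits^n$. It answers the queries
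\[\Gen(t)=g(t),\qquad\Fwd(p,u)=\pi_p(u),\qquad\Inv(t,v)=\big(g(t),\pi_{g(t)}^{-1}(v)\big).\]
Including $g(t)$ in the last answer is only a convenience, since it is available from $\Gen$. Let $\cO$ be the family of all such oracles.

\begin{lemma}\label{lem:tdp}
There is a $3$-simulator for which every $O\in\cO$ whose maps $g$ are bijections is $3$-local.
\end{lemma}

\begin{proof}
A \emph{fact} is a statement $g(t)=p$ or $\pi_p(u)=v$. An answer to $\Gen$ or $\Fwd$ states one fact, and an answer to $\Inv$ states one of each kind. The simulator starts from the facts of $\rho$ and samples missing facts lazily. A missing value of $g$ is drawn uniformly. A missing image or preimage under $\pi_p$ is drawn uniformly from the unused ones.

Let $\Base(1^U)$ contain all queries at levels with $2^n<10U^3$. There are $O(U^6)$ of them. Let $\Pre(\Inv(t,v))=\{\Gen(t),\Inv(t,v)\}$, and let $\Pre(q)=\{q\}$ otherwise. Let $N(\Gen(t))=\{\Gen(t)\}$. If the true answer to a forward or inverse query $q$ states $\pi_p(u)=v$, let
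\[N(q)=\{\Gen(t),\Fwd(p,u),\Inv(t,v)\},\qquad\text{where }t=g^{-1}(p).\]

Let $O'$ be uniform among the members of $\cO$ that agree with $\rho\cup Z$. Its answers are generated by the same lazy sampler, started from the facts of $\rho\cup Z$.

Call a simulated run \emph{unlucky} if some freshly drawn string appears in a fact of $Z$. There are at most $2U$ draws and at most $4U$ such strings. Draws occur only at levels with $2^n\ge10U^3$, and each is uniform over at least $2^n-2U\ge8U^3$ values. So a run is unlucky with probability at most $1/U$.

Fix the coins of $\cA$ and a simulated run that neither hits nor is unlucky. We claim that whenever the simulator draws a missing value, no fact of $Z$ specifies that value.
\begin{itemize}
\item If $Z$ specifies a missing value $g(t)$, then $\Gen(t)\in N(Z)\setminus\dom\rho$. The current query is $\Gen(t)$ or $\Inv(t,\cdot)$, so it hits.
\item If $Z$ specifies a missing image $\pi_p(u)$, then the current query $\Fwd(p,u)$ hits.
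\item Suppose $Z$ specifies the missing preimage needed for $\Inv(t,v)$, under the simulated key $p$ of $t$. Then $p$ appears in $Z$. Since the run is not unlucky, the value $p$ came from $\rho$, so $t=g^{-1}(p)$ in $O$. Hence $\Inv(t,v)\in N(Z)\setminus\dom\rho$, and the query hits.
\end{itemize}
This proves the claim. Along this run, the sampler for $O'$ therefore draws at exactly the same moments as the simulator. Each time it draws from a subset of the simulator's choices, and this subset contains the value in the run because the run is not unlucky. So the run has at least the same probability under $O'$ as under $\Sim(\rho)$. Summing over accepting runs proves \eqref{eq:local}.
\end{proof}

\subsection{Identity-Based Encryption}\label{sec:ibe}

At level $n$, master secrets $t$, identities $\id$, user keys $\kappa$ and plaintexts $u$ have $n$ bits. Public keys $p$ and ciphertexts $v$ have $2n$ bits. An implementation answers queries $\Setup(t)$, $\Ext(t,\id)$, $\Enc(p,\id,u)$ and $\Dec(p,\id,\kappa,v)$, subject to
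\begin{equation}\label{eq:ibe}
\Dec\big(p,\id,\Ext(t,\id),\Enc(p,\id,u)\big)=u\qquad\text{whenever }p=\Setup(t).
\end{equation}
Let $\cO$ be the family of all implementations. In the security game, the adversary receives $p=\Setup(t)$ for a random $t$. It chooses an identity $\id^*$ and must recover a random $u$ from $\Enc(p,\id^*,u)$. At any time it may request the keys of other identities.

We call an implementation \emph{ideal} if it has the following form. The map $\Setup$ and all maps $\Enc(p,\id,\cdot)$ are injections into the strings that begin with $1$. There is a table $K$ with $\Ext(t,\id)=K(\Setup(t),\id)$. Finally,
\[
\Dec(p,\id,\kappa,v)=
\begin{cases}
u&\text{if }v=0^nu,\\
u&\text{if }\kappa=K(p,\id)\text{ and }v=\Enc(p,\id,u),\\
\bot&\text{otherwise.}
\end{cases}
\]
An ideal implementation never outputs a public key or ciphertext that begins with $0^n$. The simulator uses those strings as defaults.

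\begin{lemma}\label{lem:ibe}
There is a $5$-simulator for which every ideal implementation is $5$-local.
\end{lemma}

\begin{proof}
Let $\Base(1^U)=\emptyset$. Let $\Pre(\Ext(t,\id))=\{\Setup(t),\Ext(t,\id)\}$, and let $\Pre(q)=\{q\}$ otherwise.

\emph{The simulator.} Call $(p,\id,u,v)$ \emph{known} if $\rho$ contains $\Enc(p,\id,u)=v$, or contains $\Dec(p,\id,\kappa,v)=u$ with $v$ beginning with $1$. Call $\kappa$ \emph{refuted} for $(p,\id)$ if $\rho$ contains $\Dec(p,\id,\kappa,v)=\bot$ for some known $(p,\id,u,v)$. The true key $K(p,\id)$ is never refuted.

If $\rho$ contains both $\Setup(t)=p$ and an answer to $\Ext(t,\id)$ for some $t$, let $\key(p,\id)$ be that answer. Otherwise let $\key(p,\id)$ be the first unrefuted string. The simulator is deterministic and answers as follows.
\begin{itemize}
\item $\Setup(t)$: the answer in $\rho$ if there is one, and $0^nt$ otherwise.
\item $\Ext(t,\id)$: the value $\key(p,\id)$, where $p$ is its answer to $\Setup(t)$.
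\item $\Enc(p,\id,u)$: the value $v$ if some $(p,\id,u,v)$ is known, and $0^nu$ otherwise.
\item $\Dec(p,\id,\kappa,v)$: the answer in $\rho$ if there is one. Otherwise it answers $u$ if $v=0^nu$ or $(p,\id,u,v)$ is known, and $\bot$ in all remaining cases.
\end{itemize}

\emph{The sets $N(q)$.} For a setup or extraction query, let $N(q)=\Pre(q)$. For an encryption or decryption query $q$ with first arguments $(p,\id)$, let $N(q)$ contain the following queries, where all values refer to $O$:
\begin{itemize}
\item $q$ itself;
\item $\Setup(t)$ and $\Ext(t,\id)$, if $p=\Setup(t)$ or $p=0^nt$;
\item $\Enc(p,\id,u)$ and $\Dec(p,\id,K(p,\id),v)$, if $\Enc(p,\id,u)=v$ and the last argument of $q$ is this plaintext $u$ or this ciphertext $v$.
\end{itemize}
By injectivity there is at most one such $t$ and one such pair $(u,v)$. So $|N(q)|\le5$.

\emph{The oracle $O'$.} On $N(Z)\supseteq\dom Z$, let $O'$ agree with $O$. For a query $\Ext(t,\id)\notin N(Z)$, let it answer $\key(p,\id)$, where $p$ is its own answer to $\Setup(t)$. On all other queries let it agree with $\Sim(\rho)$.

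We first check that $O'$ satisfies \eqref{eq:ibe}. Fix $t,\id,u$, and let $p,\kappa,v$ be the public key, user key and ciphertext that $O'$ produces. Note that $v$ is either $0^nu$ or the true encryption of $u$.

Suppose that $Z$ contains an encryption or decryption query for $(p,\id)$. Then $p\ne0^nt$, since otherwise $\Setup(t)\in N(Z)$ and $p$ would begin with $1$. So $p$ is the true public key of $t$. Hence $\Ext(t,\id)\in N(Z)$ and $\kappa=K(p,\id)$. If the query $\Dec(p,\id,\kappa,v)$ lies in $N(Z)\cup\dom\rho$, it receives its true answer, which is $u$. Otherwise the simulator answers it, and returns $u$ provided that $v=0^nu$ or $(p,\id,u,v)$ is known. The only other way for $O'$ to produce $v$ is that $\Enc(p,\id,u)\in N(Z)$. But then the decryption query lies in $N(Z)$ as well.

Suppose instead that $Z$ contains no such query. Then the simulator answers all encryption and decryption queries for $(p,\id)$. So either $v=0^nu$ or $(p,\id,u,v)$ is known, and decryption returns $u$ unless $\kappa$ is refuted. If $\Ext(t,\id)\in N(Z)$, then also $\Setup(t)\in N(Z)$, and $\kappa=K(p,\id)$. Otherwise $\kappa=\key(p,\id)$. Neither value is refuted. Thus $O'\in\cO$.

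It remains to show that every query $q$ on which $O'$ and $\Sim(\rho)$ differ is a hit.
\begin{itemize}
\item If $q$ is not an extraction query, then $q\in N(Z)$. Also $q\notin\dom\rho$, because the simulator answers such queries in $\dom\rho$ truthfully.
\item If $q=\Ext(t,\id)\in N(Z)$, then $\Pre(q)\subseteq N(Z)$. The simulator answers $q$ truthfully when $\Pre(q)\subseteq\dom\rho$, so some member of $\Pre(q)$ is outside $\dom\rho$.
\item If $q=\Ext(t,\id)\notin N(Z)$, then the two oracles differ on $\Setup(t)$. By the first case, $\Setup(t)\in N(Z)\setminus\dom\rho$.
\end{itemize}
A run that does not hit is therefore the same under both oracles, which proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $O$ at random, independently at each level, and bound the expected success of an adversary that makes $Q\le2^{n/2}$ queries.

For one-way functions, take a random length-preserving function. For hashing, take a random function from an $n$-bit key and a $2n$-bit message to $n$ bits. By lazy sampling, the success probability is $O((Q+1)^2/2^n)$ in both cases.

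For trapdoor permutations, take $g$ and all $\pi_p$ to be random permutations. For identity-based encryption, take a uniformly random ideal implementation. We may assume that the adversary checks its output with a forward or encryption query. To win, it must then make a query containing a secret that it was not given. For permutations, the secrets are the trapdoor and the challenge preimage. For encryption, they are the master secret, the challenge plaintext, and the key of any identity that it has not requested, used for that identity. Until the first such query, each secret is uniform among the $n$-bit strings not excluded by earlier queries. An earlier query anticipates the challenge with probability at most $Q/2^n$. So the success probability is $O((Q+1)/2^n)$.

These bounds hold for computationally unbounded adversaries, so the $\PSPACE$ oracle does not affect them. By Markov's inequality and the Borel--Cantelli lemma, for almost every $O$ a given polynomial-time adversary has success probability at most $2^{-n/2}$ at all large $n$. There are countably many adversaries, so almost every $O$ is secure. Fix such an $O$.

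By Lemma~\ref{lem:function}, \ref{lem:tdp} or~\ref{lem:ibe}, the oracle $O$ is local in a family of implementations of $\mathcal P$. For any scheme that is correct on all implementations, Theorem~\ref{thm:private} gives a polynomial-time $\eps$-DP learner for $\cC^O$ relative to $O$ and $\PSPACE$. If the scheme were part of a fully black-box separation, running the reduction with this learner would break $O$ in polynomial time. This contradicts the security of $O$.
\end{proof}

\end{document}
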